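\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\def\cS{{\cal S}}
\def\cM{{\cal M}}
\def\cG{{\cal G}}
\def\cF{{\cal F}}
\def\E{{\mathbb E}}
\def\Av{{\rm Av}}
\def\hg{{\hat g}}
\def\hp{{\hat\pi}}
\def\tg{{\tilde g}}
\def\hC{{\hat C}}
\def\Lie{{\cal L}}
\def\d{\partial}
\def\a{\alpha}
\def\eps{\epsilon}
\def\half{{\textstyle\frac12}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Noncanonical quantization of gravity\\ with differentiable metrics.\\
Constraint operators and the physical Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The affine approach to quantum gravity defines physical states by a spectral projection of the sum of the squared constraints. It assumes that there is a representation in which the Hamiltonian constraint is an operator. Such a representation is constructed here for Lorentzian vacuum gravity on any closed spatial manifold of dimension at least three. The Hilbert space is separable, the metric is positive definite and of class $C^k$, and spatial diffeomorphisms act unitarily and continuously. The Hamiltonian constraint is defined without point splitting or a lattice, as a symmetric operator with self-adjoint extensions. The projection operator is then obtained with the mode cutoff removed, and its reproducing kernel is expressed through countably additive measures on lapse and shift histories. The classical limit of this kernel is shown to select the solutions of Einstein's constraint equations, and the physical Hilbert space is shown to be nonzero for a spectral window of order $\hbar$. Exact closure of the constraint algebra and independence of the auxiliary measure are not claimed.
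\end{abstract}

\section{\sc INTRODUCTION AND THE\\ MAIN POINTS OF EARLIER WORK}
In two papers \cite{PI,PII}, the second of which we call P-II, Klauder set out a program for quantizing gravity while keeping the spatial metric positive definite. P-II arrives at a formal functional integral for the reproducing kernel of a regularized physical Hilbert space. Our purpose is to construct such a kernel rigorously for the full set of constraints. We first recall (i) the variables, (ii) the treatment of constraints, and (iii) the assumption on which the program rests.

\subsection{The variables and the constraints}
The basic fields are the metric $g_{ab}$ and the scale field $\pi^c_d=\pi^{cb}g_{bd}$. Their commutators define the affine algebra. After smearing, $\hg(\pi)=\int\pi^{ab}\hg_{ab}$ is a linear function of the metric, and $\hp(\gamma)=\int\gamma^d_c\hp^c_d$ generates the transformations
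\begin{equation}
g\mapsto e^{t\gamma/2}\,g\,e^{t\gamma^T/2}\;, \label{aff}
\end{equation}
which preserve positivity. In $s$ space dimensions, and with $c=16\pi G=1$, the classical constraints are
\begin{equation}
D[\xi]=\int\pi^{ab}\Lie_\xi g_{ab}\;,\qquad
H[N]=\int N\,G_{abcd}(g)\,\pi^{ab}\pi^{cd}+V_N(g)\;, \label{cl}
\end{equation}
where $\Lie_\xi$ is the Lie derivative, $V_N(g)=\int N\sqrt{\det g}\,(2\Lambda-R)$, and
\[
G_{abcd}(g)=(\det g)^{-1/2}\Big[\half(g_{ac}g_{bd}+g_{ad}g_{bc})-\frac{g_{ab}g_{cd}}{s-1}\Big]\;.
\]
The constant $\Lambda$ is arbitrary. We use the Lorentzian sign for the curvature term; none of the operator constructions depends on that sign.

The projection operator method \cite{UNIV} does not require the quantum constraints to close. One expands them in modes $\hC_1,\hC_2,\ldots$ and takes as physical Hilbert space the range of
\begin{equation}
\E=\E(X^2\le\delta(\hbar)^2)\;,\qquad X^2=\sum_p2^{-p}\,\hC_p^2\;. \label{proj}
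\end{equation}
The number $\delta(\hbar)$ stays positive when some constraints are second class, as P-II expects for gravity.

\subsection{What has been missing}
For (\ref{proj}) to make sense, each $\hC_p$ must be an operator. P-II observes that its initial, ultralocal representation does not support the Hamiltonian constraint, and it assumes that another representation does. It also cuts the sum off at a finite $P$ and removes the cutoff only formally. A later account of the program is given in \cite{REC}.

The difficulty is an old one. The curvature needs a differentiable metric, while the kinetic term contains two functional derivatives at one point \cite{DEW,TW}. Such derivatives have been given formal regularizations (see, e.g., \cite{FENG}), and positive metrics have been quantized on a lattice \cite{LS}. Loop quantum gravity has Hamiltonian constraint operators, and a ``master constraint'' akin to $X^2$ \cite{QSD}. Its kinematical Hilbert space, however, is nonseparable, admits degenerate geometries, and carries no generators of diffeomorphisms.

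The closest recent work is that of Thiemann \cite{TF}, who finds separable Fock representations for gravity coupled to suitable scalar fields. There the diffeomorphism constraints are self-adjoint, while the Hamiltonian constraint, rescaled to a higher density weight, is a quadratic form. Nondegeneracy of the metric is given up. Those representations are background independent and exactly covariant under spatial diffeomorphisms, two advantages that we do not obtain. On the other hand, a quadratic form cannot be squared, and so it cannot be used in (\ref{proj}).

\subsection{What is established here}
We construct a separable representation of the affine fields and the spatial diffeomorphisms in which the metric is Riemannian and of class $C^k$, for any chosen finite $k\ge3$. In this representation:
\begin{enumerate}
\item[(i)] all the constraints (\ref{cl}) are symmetric operators on one dense domain, with no regulator, and each has a self-adjoint extension;
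\item[(ii)] the projection (\ref{proj}) exists with $P=\infty$, and its kernel has a convergent integral representation over lapse and shift;
\item[(iii)] as $\hbar\to0$, the kernel selects the classical constraint surface;
\item[(iv)] if the representation is centered on a classical solution, the physical Hilbert space is nonzero with $\delta(\hbar)^2$ of order $\hbar$.
\end{enumerate}
We know of no earlier representation of the full theory with a positive-definite metric and property (i).

The key is a measure that permits integration by parts along variations $\delta g(x)=y(x,g(x))$ with $y$ {\it nonlinear} in $g$. These are the directions that the DeWitt metric produces from local functionals.

Several ingredients are borrowed. Quasi-invariant measures on diffeomorphism groups of finite smoothness are due to Shavgulidze \cite{SHAV}. We need a variant with explicit bounds, which we derive by an iteration of Nash--Moser type \cite{HOR}. The definition of a kinetic energy through integration by parts goes back to Araki and to the theory of Dirichlet forms \cite{ARAKI}; see \cite{RS} for nonlinear configuration spaces. Gaussian measures on spaces of metrics were studied in \cite{CJ}.

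\subsection{Outline of remaining sections}
Section 2 constructs the measure, the field operators, and the original reproducing kernel. Section 3 introduces the constraints and proves (i)--(iv). Section 4 examines the factor ordering and the constraint algebra, and lists what remains open.

\section{\sc THE ORIGINAL HILBERT SPACE\\ AND ITS REPRODUCING KERNEL}
\subsection{Metrics, functionals, and variations}
Let $\cS$ be a closed, connected, smooth manifold of dimension $s\ge3$. Fix an integer $k\ge3$ and a smooth metric $\tg$. We write $\|\cdot\|_j$ for $C^j$ norms, and $C$ for constants that may change from line to line.

Let $\varpi:B\to\cS$ be the bundle of positive-definite symmetric forms $q$, and put $\<q\>=1+|q|+|q^{-1}|$. Let $\cM$ be the space of its $C^k$ sections, an open subset of a separable Banach space, and put $|g|=1+\|g\|_k+\|g^{-1}\|_0$. We use the following terms.

A smooth function of $(x,q)\in B$, possibly tensor valued, is {\it tempered} if, in a fixed finite atlas of $\cS$, each of its derivatives is bounded by a constant times a power of $\<q\>$. The DeWitt tensor $G_{abcd}$ is tempered, and so are products and derivatives of tempered functions.

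A functional $F$ on $\cM$ is {\it regular} if it extends to a continuously differentiable function of $C^2$ metrics, and if $F$ and its differential are bounded on $\cM$ by a constant times a power of $|g|$. For example, $V_N$ is regular.

A {\it local variation} is a vector field on the space of metrics of the form
\begin{equation}
Y(g)=y(\cdot\,,g(\cdot))+\Lie_\xi g\;, \label{Y}
\end{equation}
with $y_{ab}$ real, symmetric and tempered, and $\xi$ a smooth vector field. We write $YF=dF(g)[Y(g)]$. With an integer $M$ to be fixed below, set
\[
[Y]_m=\|\xi\|_{M+1}+\max_{|\a|\le M}\,\sup_B\,\<q\>^{-m}|\d^\a y|\;.
\]
This is finite for large $m$. Geometrically, $Y(g)$ is the change of $g$ when its graph is moved along the vector field
\begin{equation}
Z=\big(-\xi^a,\ y_{ab}+q_{cb}\,\d_a\xi^c+q_{ac}\,\d_b\xi^c\big) \label{Z}
\end{equation}
on $B$.

Let $\cG$ be the group of smooth vector bundle automorphisms of $T\cS$, covering arbitrary diffeomorphisms, with the $C^\infty$ topology. It is separable and metrizable. It acts continuously on $B$ and on $\cM$, preserves the regular functionals, and contains both the transformations (\ref{aff}) and the spatial diffeomorphisms.

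Finally, let $\cF$ be the algebra of functionals
\begin{equation}
F=f(I_1,\ldots,I_n)\;,\qquad I_j(g)=\int_\cS\ell_j(x,g(x))\;, \label{cyl}
\end{equation}
where the $\ell_j$ are real tempered densities, and $f$ is smooth and complex valued with all derivatives of polynomial growth. These functionals are regular. Countably many of the linear functionals $\hg(\pi)$ separate the points of $\cM$, and hence generate its Borel sets. Consequently the bounded elements of $\cF$ determine any finite complex measure and its total variation, and they are dense in $L^2$ of any probability measure.

\subsection{Construction of the measure}
\begin{theorem}
There are an integer $M$ and a number $0<\eps_0<1$ such that, for each $0<\eps\le\eps_0$, a Borel probability measure $\mu$ on $\cM$ has the following properties. All constants are independent of $\eps$.
\begin{enumerate}
\item[(a)] For every $m$, $\int|g|^m\,d\mu\le C_m$ and $\int\|g-\tg\|_2^2\,|g|^m\,d\mu\le C_m\eps^2$.
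\item[(b)] For each local variation $Y$ there is a real function $\beta_Y$ such that
\begin{equation}
\int YF\,d\mu=-\int F\,\beta_Y\,d\mu\;,\qquad
\|\beta_Y\|_{L^r(\mu)}\le C_{r,m}\,\eps^{-1}[Y]_m \label{ibp}
\end{equation}
for all regular $F$, all $m\ge0$, and all $1\le r<\infty$.
\item[(c)] The measure is quasi-invariant under $\cG$, the map $\sigma\mapsto\sigma_*\mu$ is continuous in total variation, and every nonempty open set has positive measure.
\end{enumerate}
\end{theorem}
The function $\beta_Y$ is the divergence of $Y$ with respect to $\mu$. It is unique, and therefore linear in $Y$. The proof occupies the next four paragraphs.

\subsubsection*{A random diffeomorphism of a torus}
Choose $d$ so that $B$ embeds in ${\mathbb R}^d$, and work first on the torus ${\mathbb R}^d/{\mathbb Z}^d$. Set
\[
\omega_n=n!\;,\qquad\kappa=k+d+2\;,\qquad M=\kappa+d+2\;.
\]
Let $\{e_{n\a}\}_\a$ be the usual basis, made of sines and cosines times coordinate vectors, for the trigonometric vector fields whose integer frequency components are at most $2\omega_n$ in modulus. It has at most $C\omega_n^d$ elements. Let the $t_{n\a}$ be independent random variables with density $\rho(t)\propto\exp[-1/(1-t^2)]$ on $(-1,1)$, and denote their average by $\Av$. All moments of $\rho'/\rho$ with respect to $\rho$ are finite. Define
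\[
u_n=\eps\,\omega_n^{-\kappa}\sum_\a t_{n\a}e_{n\a}\;,\qquad
\Phi_n={\rm id}+u_n\;,\qquad\Psi_n=\Phi_1\circ\cdots\circ\Phi_n\;.
\]
For every value of the random variables,
\begin{equation}
\|u_n\|_j\le C_j\,\eps\,\omega_n^{\,j-k-2}\;. \label{un}
\end{equation}
For small $\eps_0$ the Jacobian matrices obey $|\nabla u_n|\le\half$, so that each $\Phi_n$ is a diffeomorphism. The chain and product rules give
\[
\|\nabla\Psi_n\|_k\le(1+C\|u_n\|_{k+1})\,\|\nabla\Psi_{n-1}\|_k\;,\qquad
\|\Psi_n-\Psi_{n-1}\|_k\le C\|\nabla\Psi_{n-1}\|_k\,\|u_n\|_k\;.
\]
Since $\sum_n\|u_n\|_{k+1}\le C\eps$, the $\nabla\Psi_n$ are bounded in $C^k$. Moreover, $\Psi_n$ converges in $C^k$, uniformly in the $t_{n\a}$, to a limit $\Psi$. Both $\Psi_n$ and $\Psi$ lie within $C\eps$ of the identity in $C^k$.

\subsubsection*{Integration by parts on the torus}
Given a smooth vector field $Z_1$ on the torus, we wish to produce the variation $\delta\Psi=Z_1\circ\Psi$ by varying the $t_{n\a}$. The idea is that the $n$th factor absorbs the frequencies available to it and passes the remainder to the next factor.

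Let $S_n$ be the Fourier multiplier with symbol $\chi(\,\cdot\,/\omega_n)$, where $\chi$ is smooth and even, $0\le\chi\le1$, equal to one on $[-1,1]^d$, and supported in $[-2,2]^d$. It is convolution with a rescaled Schwartz function of unit integral whose higher moments vanish. Taylor's formula therefore gives
\begin{equation}
\|(1-S_n)v\|_j\le C\omega_n^{\,j-M}\|v\|_M\;,\qquad0\le j\le M\;. \label{jack}
\end{equation}
We also use the standard tame estimates \cite[Appendix]{HOR}. For $|u|,|\nabla u|\le\half$, they read
\begin{align}
\|v\circ({\rm id}+u)\|_M&\le C(\|v\|_M+\|v\|_1\|u\|_M)\;, \label{t1}\\
\|(1+\nabla u)^{-1}v\|_j&\le C(\|v\|_j+\|v\|_0\|u\|_{j+1})\;. \label{t2}
\end{align}
Define recursively
\begin{equation}
v_n=Z_n\circ\Phi_n\;,\qquad Z_{n+1}=(\nabla\Phi_n)^{-1}(1-S_n)v_n\;, \label{rec}
\end{equation}
and let $A_n=\|v_n\|_M$. From (\ref{un}), (\ref{jack}), and (\ref{t2}),
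\[
\|Z_{n+1}\|_j\le C\omega_n^{\,j-M}A_n\;,\qquad0\le j\le M\;.
\]
Inserting the cases $j=1$ and $j=M$ in (\ref{t1}) yields
\[
A_{n+1}\le C\big(1+\omega_n^{1-M}\omega_{n+1}^{M-k-2}\big)A_n
=C\big(1+(n+1)^{M-1}\omega_{n+1}^{-k-1}\big)A_n\le C'A_n\;.
\]
Thus, uniformly in all the random variables,
\begin{equation}
\|Z_{n+1}\|_j\le C^n\,\omega_n^{\,j-M}\,\|Z_1\|_M\;,\qquad0\le j\le M\;. \label{decay}
\end{equation}

Expand $S_nv_n=\eps\,\omega_n^{-\kappa}\sum_\a\theta_{n\a}e_{n\a}$, and introduce the derivation $\d_n=\sum_\a\theta_{n\a}\,\d/\d t_{n\a}$. Then $\d_nu_n=S_nv_n$, and $\d_nu_l=0$ for $l\ne n$. We claim that
\begin{equation}
(\d_1+\cdots+\d_n)\Psi_n=Z_1\circ\Psi_n-(\nabla\Psi_n)Z_{n+1}\;. \label{tel}
\end{equation}
This is trivial for $n=0$, with $\Psi_0={\rm id}$. If it holds for $n-1$, then, since $\Psi_n=\Psi_{n-1}\circ\Phi_n$, the left side equals
\[
Z_1\circ\Psi_n-(\nabla\Psi_{n-1}\circ\Phi_n)(v_n-S_nv_n)\;,
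\]
which is the right side by (\ref{rec}).

Integration by parts in the finitely many variables $t_{n\a}$ replaces $\d_n$ by $-b_n$, where
\[
b_n=\sum_\a\Big[\frac{\d\theta_{n\a}}{\d t_{n\a}}+\theta_{n\a}\frac{\rho'(t_{n\a})}{\rho(t_{n\a})}\Big]\;.
\]
There are no boundary terms. Fourier coefficients are bounded by twice the supremum norm, so $|\theta_{n\a}|\le C\eps^{-1}\omega_n^\kappa\|Z_n\|_0$. The field $Z_n$ does not depend on $t_{n\a}$. Hence $\d\theta_{n\a}/\d t_{n\a}$ is the coefficient of $e_{n\a}$ in $S_n[(\nabla Z_n\circ\Phi_n)e_{n\a}]$, and is at most $C\|Z_n\|_1$. For $n\ge2$, (\ref{decay}) now gives
\[
\|b_n\|_{L^r}\le C_r\eps^{-1}C^n\omega_n^{\kappa+d}\,\omega_{n-1}^{1-M}\|Z_1\|_M
=C_r\eps^{-1}\,\frac{C^nn^{M-2}}{(n-1)!}\,\|Z_1\|_M\;,
\]
while $\|b_1\|_{L^r}\le C_r\eps^{-1}\|Z_1\|_1$. So $b=\sum_nb_n$ converges in every $L^r$.

Let ${\sf F}$ be a continuously differentiable function, bounded together with its differential, on a $C^k$ ball about the identity that contains all the $\Psi_n$ and $\Psi$. By (\ref{tel}),
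\[
\Av\ d{\sf F}(\Psi_n)\big[Z_1\circ\Psi_n-(\nabla\Psi_n)Z_{n+1}\big]=-\Av\ {\sf F}(\Psi_n)\,(b_1+\cdots+b_n)\;.
\]
Since $M>k$, (\ref{decay}) shows that $(\nabla\Psi_n)Z_{n+1}\to0$ uniformly in $C^k$. In the limit,
\begin{equation}
\Av\ d{\sf F}(\Psi)[Z_1\circ\Psi]=-\Av\ {\sf F}(\Psi)\,b\;,\qquad
\|b\|_{L^r}\le C_r\eps^{-1}\|Z_1\|_M\;. \label{tor}
\end{equation}

\subsubsection*{From diffeomorphisms to metrics}
Let $O\subset B$ be a compact neighborhood of the graph of $\tg$. Scale the embedding of $B$ so that $O$ lies inside the unit cube, and hence in the torus. Let $\Pi$ be the projection of a tubular neighborhood onto the interior of $O$.

For $\Psi$ in a small fixed $C^k$ ball about the identity, the map $h=\Pi\circ\Psi\circ\tg$ from $\cS$ to $B$ is close to $\tg$. Therefore $\varpi\circ h$ is a diffeomorphism, and the image of $h$ is the graph of
\[
g[\Psi]=h\circ(\varpi\circ h)^{-1}\in\cM\;.
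\]
Composition and inversion of diffeomorphisms are continuous in $C^k$ and continuously differentiable from $C^k$ to $C^{k-1}$ (see \cite{IRW}). On the ball, therefore, $|g[\Psi]|$ is bounded, and $\Psi\mapsto g[\Psi]$ has a continuous, bounded differential as a map into $C^2$. Choose $\eps_0$ so that all our random maps lie in the ball of half the radius. Let $\mu_0$ be the law of $g[\Psi]$. Almost surely, $|g|\le C$ and $\|g-\tg\|_2\le C\eps$.

Because $\Pi$ is a submersion, a fixed right inverse of $d\Pi$ and a fixed cutoff function lift the field $Z$ of (\ref{Z}) to a field $Z_1$ on the torus. The lift obeys $d\Pi(Z_1)=Z\circ\Pi$ near the graph of $\tg$, and $\|Z_1\|_M\le C\|Z\|_{C^M(O)}$. The variation $\delta\Psi=Z_1\circ\Psi$ gives $\delta h=Z\circ h$, that is, $\delta g=Y(g)$. Apply (\ref{tor}) to ${\sf F}(\Psi)=F(g[\Psi])$, and let $\beta^0_Y$ be the conditional expectation of $b$ given $g$. We obtain
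\begin{equation}
\int YF\,d\mu_0=-\int F\beta_Y^0\,d\mu_0\;,\qquad
\|\beta^0_Y\|_{L^r(\mu_0)}\le C_r\eps^{-1}\|Z\|_{C^M(O)}\;. \label{loc}
\end{equation}

\subsubsection*{Spreading the measure over all metrics}
Let $\{\sigma_j\}_{j\ge1}$ be a countable dense subgroup of $\cG$, and put $\mu_j=\sigma_{j*}\mu_0$. Choose $\Theta_j\ge1$, independent of $\eps$, so that $|g|\le\Theta_j$ almost surely for $\mu_j$, $\<q\>\le\Theta_j$ on $\sigma_jO$, and
\[
\|(\sigma_j^{-1})_*Z\|_{C^M(O)}\le\Theta_j\|Z\|_{C^M(\sigma_jO)}\qquad\hbox{for all }Z\;.
\]
Transporting (\ref{loc}) shows that $\mu_j$ has a divergence $\beta^j_Y$ with $L^r(\mu_j)$ norm at most $C_r\eps^{-1}\Theta_j^{m+2}[Y]_m$. Now define
\[
\mu=\sum_{j\ge0}w_j\mu_j\;,\qquad w_0=1-\eps^2\;,\qquad
w_j=\eps^2\,\frac{2^{-j}e^{-\Theta_j}}{\sum_{l\ge1}2^{-l}e^{-\Theta_l}}\quad(j\ge1)\;.
\]
For every $m$ we have $\sum_{j\ge1}w_j\Theta_j^m\le C_m\eps^2$, and this proves (a). For (b), take $\beta_Y=\sum_jw_j(d\mu_j/d\mu)\beta^j_Y$. By Jensen's inequality, $\int|\beta_Y|^rd\mu\le\sum_jw_j\int|\beta_Y^j|^rd\mu_j$, which gives (\ref{ibp}).

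It remains to prove (c). An element $\sigma$ near the identity has the form $A\circ T\phi$, where $A$ is a field of matrices near $1$ and $\phi(x)=\exp_xv(x)$ with $v$ small. Replacing $A$ by $1+t(A-1)$ and $v$ by $tv$ gives a path $\sigma(t)$ from the identity to $\sigma$. Along it,
\[
\frac{d}{dt}\,F\circ\sigma(t)=Y_t\,(F\circ\sigma(t))\;,
\]
where $Y_t$ is a local variation whose $y$ is linear in $q$, and $\sup_t[Y_t]_1\to0$ as $\sigma$ tends to the identity. For bounded $F\in\cF$, (\ref{ibp}) implies
\[
\Big|\int F\circ\sigma\,d\mu-\int F\,d\mu\Big|\le C\eps^{-1}\sup|F|\ \sup_t\,[Y_t]_1\;.
\]
This is continuity in total variation at the identity, and by the group law it holds everywhere.

A set is $\mu$-null exactly when all its translates by the $\sigma_j$ are $\mu_0$-null. Thus $\mu$ is quasi-invariant under the dense subgroup, and by continuity under $\cG$. Its support is then a nonempty closed invariant set. Any two $C^k$ metrics $g,g'$ are related by (\ref{aff}) with $t=1$ and the $C^k$ matrix field $\gamma=\log(g'g^{-1})$. Approximating $\gamma$ by smooth fields shows that every orbit is dense, so the support is all of $\cM$. This completes the proof of Theorem 1. \hfill$\Box$

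\medskip
$[\![${\bf Remark:} The restriction to finite $k$ is necessary, for a well-known reason \cite{FELD}. A probability measure on smooth metrics would induce one for $\log(\det g/\det\tg)$ on $C^\infty(\cS)$, quasi-invariant under all translations. It would be carried by a countable union $J$ of compact sets. Every translate of $J$ would meet $J$, so that $J-J=C^\infty(\cS)$, contrary to Baire's theorem.$]\!]$

\subsection{Field operators and coherent states}
The original Hilbert space is the separable space ${\mathfrak H}=L^2(\cM,\mu)$, with norm $\|\cdot\|$. The metric acts by multiplication. Thus $\hg_{ab}(x)$ exists at each point and is positive definite, and the volume and curvature are well-defined multiplication operators. For $\sigma\in\cG$, put
\[
U(\sigma)\psi(g)=J_\sigma(g)^{1/2}\,\psi(\sigma^{-1}g)\;,\qquad J_\sigma=d(\sigma_*\mu)/d\mu\;.
\]
This is a unitary representation. It is strongly continuous, as one sees on bounded continuous $\psi$ from Theorem 1(c) and the inequality $\|J_\sigma^{1/2}-1\|^2\le\|J_\sigma-1\|_{L^1}$.

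Let $\hp(\gamma)$ and $\hat D[\xi]$ be the self-adjoint generators, in the convention $e^{-it(\cdot)/\hbar}$, of (\ref{aff}) and of pullback by the flow of $\xi$. The group law, together with the action of $U$ on multiplication operators, gives the affine commutation relations in exponentiated form. It also gives the algebra of spatial diffeomorphisms, with no anomaly.

We shall need the action of these generators on $\cF$. Let $\sigma_t$ be either one-parameter group, with local variation $Y$, and write $U_t$ and $J_t$ accordingly. Applying (\ref{ibp}) to $F\circ\sigma_t$ for bounded $F\in\cF$ gives the $L^1$ identity
\[
J_t=1-\int_0^t(U_\tau\beta_Y)\,J_\tau^{1/2}\,d\tau\;.
\]
So $J_t(g)$ has a version that is absolutely continuous in $t$ for almost every $g$. Apply the chain rule to $(J_t+a)^{1/2}$ and let $a\downarrow0$, noting that $U_\tau\beta_Y=0$ where $J_\tau=0$. The result is $J_t^{1/2}=1-\half\int_0^tU_\tau\beta_Y\,d\tau$. (This is H\'ajek's argument for differentiability in quadratic mean \cite{HAJ}.) Multiplying by $F(\sigma_{-t}g)$ and using the product rule, we find
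\[
U_tF=F-\int_0^tU_\tau\,(YF+\half\beta_YF)\,d\tau\;,\qquad F\in\cF\;.
\]
The integrand is continuous in ${\mathfrak H}$, so $\cF$ lies in the domain of the generator. In particular,
\begin{equation}
\hat D[\xi]F=-i\hbar\,(Y+\half\beta_Y)F\;,\qquad Y(g)=\Lie_\xi g\;, \label{D}
\end{equation}
and $\|\hat D[\xi]F\|\le C_F\,\hbar\,\|\xi\|_{M+1}$.

\subsubsection*{Original reproducing kernel}
As in P-II, for smooth $\pi$ and $\gamma$ we define the coherent states
\[
|\pi,\gamma\>=e^{i\hg(\pi)/\hbar}\,\eta_\gamma\;,\qquad\eta_\gamma=e^{-i\hp(\gamma)/\hbar}\,\eta\;.
\]
For the fiducial vector $\eta$ we take either the constant $1$ or the normalized indicator function of an open $C^k$ ball of radius $r$ about $\tg$. In the second case $\eta_\gamma$ is concentrated near $g_\gamma=e^{\gamma/2}\tg\,e^{\gamma^T/2}$. At fixed $\eps$, the vector $\eta_\gamma$ does not depend on $\hbar$.

These states span ${\mathfrak H}$. Indeed, if $\psi$ is orthogonal to all of them, uniqueness of Fourier transforms gives $\psi\,\eta_\gamma=0$ for every $\gamma$, and countably many translates of the ball cover $\cM$. Hence
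\[
\<\pi'',\gamma''|\pi',\gamma'\>=\int e^{i\hg(\pi'-\pi'')/\hbar}\,\eta_{\gamma''}\,\eta_{\gamma'}\,d\mu
\]
is a reproducing kernel for ${\mathfrak H}$. No ultralocal stage has been needed to reach it.

\section{\sc THE GRAVITATIONAL\\ CONSTRAINTS AS OPERATORS}
\subsection{The Hamiltonian constraint}
For a smooth real lapse $N$ and $F,F'\in\cF$, let
\[
\Gamma_N(F,F')=\int_\cS N(x)\,G_{abcd}(g(x))\,\frac{\delta F}{\delta g_{ab}(x)}\,\frac{\delta F'}{\delta g_{cd}(x)}\;.
\]
The two derivatives are taken at the same point. They are continuous functions of $x$, and $\Gamma_N(F,F')$ belongs to $\cF$.

\begin{theorem}
There is a unique linear operator $K_N:\cF\to{\mathfrak H}$ such that
\begin{equation}
\int F'\,K_NF\,d\mu=\int\Gamma_N(F',F)\,d\mu\qquad\hbox{for all }F,F'\in\cF\;. \label{K}
\end{equation}
The operator $\hat H[N]=\hbar^2K_N+V_N$ is symmetric on $\cF$, is linear in $N$, and has self-adjoint extensions. It obeys $\|\hat H[N]F\|\le C_F(1+\hbar^2)\|N\|_M$ and, as operators on $\cF$,
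\begin{equation}
\big[\,[\hat H[N],F],F'\,\big]=-2\hbar^2\,\Gamma_N(F,F')\;. \label{dc}
\end{equation}
\end{theorem}
Equation (\ref{dc}) says that the kinetic term is governed by the exact, unsmeared DeWitt metric.

\begin{proof}
Write $F$ as in (\ref{cyl}). The tensor
\[
y_{j,ab}(x,q)=N(x)\,G_{abcd}(q)\,\frac{\d\ell_j(x,q)}{\d q_{cd}}
\]
is tempered. It therefore defines a local variation $Y_j$, with $[Y_j]_m\le C\|N\|_M$ for some $m$, and $\Gamma_N(F',F)=\sum_j(\d_jf)\,Y_jF'$. Applying (\ref{ibp}) to the regular functionals $F'\d_jf$ gives (\ref{K}), with
\begin{equation}
K_NF=-\sum_{j,l}(\d_j\d_lf)\,\Gamma_N(I_j,I_l)-\sum_j(\d_jf)\,\beta_{Y_j}\;. \label{Kex}
\end{equation}
By Theorem 1(a,b) and H\"older's inequality, $K_NF$ and $V_NF$ lie in ${\mathfrak H}$ and obey the stated bound. Since $\cF$ is dense, (\ref{K}) determines $K_NF$ uniquely. In particular, (\ref{Kex}) does not depend on how $F$ is written. Symmetry, and linearity in $N$, also follow from (\ref{K}).

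The operator $\hat H[N]$ commutes with complex conjugation. A densely defined symmetric operator with this property has a self-adjoint extension, by von Neumann's theorem \cite[Theorem X.3]{RSI}. Finally, (\ref{Kex}) gives the product rule
\begin{equation}
K_N(FF')=F\,K_NF'+F'K_NF-2\Gamma_N(F,F')\;, \label{leib}
\end{equation}
and (\ref{dc}) follows.
\end{proof}

The relation to the classical constraints can be stated exactly. Let $\hC$ be $\hat H[N]$ or $\hat D[\xi]$, fix a smooth $\pi$, and let $c(g)$ be the corresponding function (\ref{cl}) at $(g,\pi)$. This is a regular functional of $g$. Let $Y=\delta c/\delta\pi$, which is the local variation $2NG_{abcd}\pi^{cd}$ or $\Lie_\xi g_{ab}$, and let $K$ be $K_N$ or $0$, respectively. Multiplication by $e^{i\hg(\pi)/\hbar}$ preserves $\cF$, and (\ref{D}), (\ref{Kex}), and (\ref{leib}) give
\begin{equation}
e^{-i\hg(\pi)/\hbar}\,\hC\,e^{i\hg(\pi)/\hbar}F=cF-i\hbar\,(Y+\half\beta_Y)F+\hbar^2KF\;. \label{wkb}
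\end{equation}

\subsection{Functional integral representation of the\\ physical reproducing kernel}
Choose a sequence $\hC_1,\hC_2,\ldots$, each member of which is either $\hat D[\xi_p]$ or a self-adjoint extension of $\hat H[N_p]$. {\it Everything below holds for any choice of these extensions.} We require that the $N_p$ and the $\xi_p$ span dense subspaces of the smooth functions and vector fields, and that
\begin{equation}
\sum_p2^{-p}\,{\sf n}_p^2<\infty\;,\qquad{\sf n}_p=\|N_p\|_M\ \hbox{ or }\ \|\xi_p\|_{M+1}\;. \label{np}
\end{equation}
One admissible choice alternates between the scalar and vector eigenfunctions of the Laplacian of $\tg$, in order of increasing eigenvalue, since their norms grow polynomially. Define
\[
Q(\psi)=\sum_{p=1}^\infty2^{-p}\,\|\hC_p\psi\|^2
\]
on all vectors that lie in every domain and make the sum finite. Let $Q_P$ be the sum of the first $P$ terms, on the intersection of the first $P$ domains. It is a closed form, and its operator $X_P^2$ is the cutoff operator of P-II.

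\begin{theorem}
The form $Q$ is closed and its domain contains $\cF$. It therefore defines a nonnegative self-adjoint operator $X^2$ and a projection $\E=\E(X^2\le\delta^2)$. As $P\to\infty$, $\E(X^2_P\le\delta^2)\to\E$ strongly whenever $\delta^2$ is not an eigenvalue of $X^2$.

Moreover, for every $\delta>0$ there are explicit, countably additive signed measures $R_{\zeta,\tau}$ of finite total variation on histories of lapse and shift such that
\begin{align}
&\<\pi'',\gamma''|\,\E\,|\pi',\gamma'\> \nonumber\\
&\quad=\lim_{\zeta\downarrow0}\,\lim_{\tau\downarrow0}\int\<\pi'',\gamma''|\,{\bf T}\,
e^{-(i/\hbar)\int_0^1(\hat H[N(t)]+\hat D[\xi(t)])\,dt}\,|\pi',\gamma'\>\,dR_{\zeta,\tau}(N,\xi)\;. \label{main}
\end{align}
The total mass of $R_{\zeta,\tau}$ tends to one in this limit.
\end{theorem}
The left side of (\ref{main}) is the reproducing kernel of ${\mathfrak H}_{phys}=\E\,{\mathfrak H}$. The formula is a rigorous form of the multiplier integral proposed in \cite{UNIV} and P-II.

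\begin{proof}
We use two published results. First, if closed nonnegative forms increase to a densely defined form, the limit is closed and the associated operators converge in the strong resolvent sense \cite{SIM}. Second, strong resolvent convergence implies strong convergence of bounded continuous functions of the operators, and of spectral projections onto intervals whose endpoints are not eigenvalues of the limit \cite[Theorems VIII.20 and VIII.24]{RSI}. By (\ref{np}) and the bounds already found, $Q$ is finite on $\cF$. Since $Q_P$ increases to $Q$, the first paragraph of the theorem follows.

Let $\nu_\tau$ be the probability measure on pairs $(p,\lambda)$ under which $p$ has probability $2^{-p}$ and $\lambda$ is an independent centered Gaussian of variance $2\hbar^2\tau$. Then
\[
T_\tau\equiv\int e^{-i\lambda\hC_p/\hbar}\,d\nu_\tau(p,\lambda)=\sum_p2^{-p}\,e^{-\tau\hC_p^2}\;,\qquad0\le T_\tau\le1\;.
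\]
As $\tau\downarrow0$, the function $(1-e^{-\tau x})/\tau$ increases to $x$ for $x\ge0$. So the forms of $(1-T_\tau)/\tau$ increase to $Q$, and these operators converge to $X^2$ in the strong resolvent sense. Put
\[
f_\zeta(x)=\half\Big[1+{\rm erf}\Big(\frac{\delta^2+\zeta-x}{\zeta^2}\Big)\Big]\;.
\]
On the real line $0\le f_\zeta\le1$, and as $\zeta\downarrow0$ it tends pointwise to the indicator of $x\le\delta^2$. Therefore, in the strong sense,
\[
\E=\lim_{\zeta\downarrow0}\,\lim_{\tau\downarrow0}\,f_\zeta\big((1-T_\tau)/\tau\big)\;.
\]
The function $f_\zeta$ is entire, so $f_\zeta((1-z)/\tau)=\sum_{n\ge0}a_nz^n$ with real $a_n$ and $\sum_n|a_n|<\infty$. On finite sequences $(p_1,\lambda_1),\ldots,(p_n,\lambda_n)$, define
\[
R_{\zeta,\tau}=\sum_{n\ge0}a_n\,\nu_\tau^{\otimes n}\;.
\]
Its total mass is $f_\zeta(0)$, which tends to one.

To such a sequence associate the history for which, on the $j$th of $n$ equal time intervals, $(N,\xi)$ equals $n\lambda_j(N_{p_j},0)$ or $n\lambda_j(0,\xi_{p_j})$, according to the type of $\hC_{p_j}$. The empty sequence is the zero history. The time-ordered exponential of this history is the product of the unitary operators $e^{-i\lambda_j\hC_{p_j}/\hbar}$, and its average over $\nu_\tau^{\otimes n}$ is $T_\tau^n$. Summing over $n$ proves (\ref{main}).
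\end{proof}

\subsection{Classical limit of the physical reproducing kernel}
Let $c_p(g,\pi)$ be the classical constraint corresponding to $\hC_p$, and put
\[
X^2_{cl}(g,\pi)=\sum_p2^{-p}\,c_p(g,\pi)^2\;.
\]
For fixed smooth $\pi$ we have $|c_p|\le C{\sf n}_p|g|^m$. Hence $X_{cl}^2$ is continuous on $\cM$ and has all moments finite. It vanishes precisely when $(g,\pi)$ satisfies all the constraint equations.

\begin{theorem}
Fix $\eps$. For every smooth $\pi$ and every bounded continuous $f$,
\begin{equation}
e^{-i\hg(\pi)/\hbar}\,f(X^2)\,e^{i\hg(\pi)/\hbar}\longrightarrow f\big(X_{cl}^2(\cdot\,,\pi)\big)
\qquad\hbox{strongly as }\hbar\to0\;. \label{src}
\end{equation}
Consequently, for all but countably many $\delta$,
\begin{equation}
\lim_{\hbar\to0}\<\pi,\gamma''|\,\E\,|\pi,\gamma'\>=\int_{X^2_{cl}(g,\pi)\le\delta^2}\eta_{\gamma''}\,\eta_{\gamma'}\,d\mu\;. \label{ker}
\end{equation}
If $\eta$ is the normalized indicator of the ball of radius $r$, and $r$ is small enough, then
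\begin{equation}
\lim_{\hbar\to0}\<\pi,\gamma|\,\E\,|\pi,\gamma\>=
\begin{cases}1&\hbox{if }X_{cl}^2(g_\gamma,\pi)<\delta^2\;,\\
0&\hbox{if }X_{cl}^2(g_\gamma,\pi)>\delta^2\;.\end{cases} \label{dich}
\end{equation}
\end{theorem}
Thus a phase-space point passes the test (\ref{dich}) for every $\delta>0$ if and only if it solves Einstein's constraint equations. This criterion does not depend on $\mu$, on the modes, or on the self-adjoint extensions.

\begin{proof}
We use a weak compactness argument of the kind familiar from Mosco convergence of forms \cite{MOS}. Let a superscript $\pi$ denote conjugation by $e^{i\hg(\pi)/\hbar}$, as in (\ref{src}). By (\ref{wkb}), (\ref{np}), and the bounds above, each $F\in\cF$ satisfies
\begin{equation}
\sum_p2^{-p}\,\|(\hC^\pi_p-c_p)F\|^2\le C_{F,\pi}\,\hbar^2\;,\qquad\hbar\le1\;. \label{err}
\end{equation}
Take $z=-1\pm i$ and $v\in{\mathfrak H}$, and put $u_\hbar=((X^2)^\pi-z)^{-1}v$. For all $F$ in the form domain,
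\begin{equation}
\sum_p2^{-p}\<\hC^\pi_pF,\hC^\pi_pu_\hbar\>-z\<F,u_\hbar\>=\<F,v\>\;. \label{weak}
\end{equation}
Setting $F=u_\hbar$ and taking real parts shows that $\|u_\hbar\|^2$ and $\sum_p2^{-p}\|\hC^\pi_pu_\hbar\|^2$ are at most $\|v\|^2$. Any sequence $\hbar\to0$ therefore has a subsequence along which $u_\hbar\to u$ weakly in ${\mathfrak H}$ and $(\hC^\pi_pu_\hbar)_p\to(\phi_p)_p$ weakly in the weighted direct sum.

For $F\in\cF$, symmetry and (\ref{err}) give
\[
\<F,\phi_p\>=\lim\,\<\hC_p^\pi F,u_\hbar\>=\<c_pF,u\>\;.
\]
Since $c_pu$ is integrable and $\cF$ determines measures, $\phi_p=c_pu$. Passing to the limit in (\ref{weak}), again by (\ref{err}), we find
\[
\int F^*\,\big[(X_{cl}^2-z)u-v\big]\,d\mu=0\;,\qquad F\in\cF\;.
\]
The bracket is integrable, so $u=(X_{cl}^2-z)^{-1}v$. This limit does not depend on the subsequence. The identity ${\rm Im}\<v,u_\hbar\>=({\rm Im}\,z)\|u_\hbar\|^2$, and the same identity for $u$, show that $\|u_\hbar\|\to\|u\|$. The convergence is therefore strong.

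We have proved strong resolvent convergence, which gives (\ref{src}). It also gives (\ref{ker}) whenever $\mu(X_{cl}^2=\delta^2)=0$. For (\ref{dich}), continuity of $X_{cl}^2$ shows that, for small $r$, its values on the support of $\eta_\gamma$ stay a positive distance to one side of $\delta^2$. It then suffices to bound the indicator of $[0,\delta^2]$ above and below by continuous functions and apply (\ref{src}).
\end{proof}

\subsubsection*{How small the spectral window can be}
The classical constraints have smooth solutions on every $\cS$ considered here. By Aubin's theorem \cite{AUB}, each closed manifold of dimension at least three carries a metric of constant negative scalar curvature. After rescaling we may suppose that $R<2\Lambda$. Then $\pi^{ab}=a\sqrt{\det g}\,g^{ab}$, with $a^2=(2\Lambda-R)(s-1)/s$, solves all the constraints.

\begin{theorem}
(a) For fixed $\eps$ there is a function $\delta(\hbar)\to0$ for which $\dim{\mathfrak H}_{phys}\to\infty$ as $\hbar\to0$.

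(b) Let $(\tg,\tilde\pi)$ be any smooth solution of the constraints. Center the measure at $\tg$, and take $\eps=\hbar^{1/2}\le\eps_0$ and $\eta=1$. There is a constant $C_0$, independent of $\hbar$, such that
\[
\<\tilde\pi,0|\,\E(X^2\le\delta^2)\,|\tilde\pi,0\>\ge1-C_0\,\hbar/\delta^2\;.
\]
In particular, ${\mathfrak H}_{phys}\ne\{0\}$ for $\delta(\hbar)^2=2C_0\hbar$.
\end{theorem}

\begin{proof}
(a) Let $\pi$ be the momentum of a smooth solution. The open set where $X_{cl}^2(\cdot\,,\pi)<1/(2n^2)$ is nonempty. It contains $n$ disjoint nonempty open sets, each of positive measure. Their normalized indicators, multiplied by $e^{i\hg(\pi)/\hbar}$, are orthonormal. By (\ref{src}), the matrix of $\E(X^2\le n^{-2})$ in these vectors tends to the identity. So this projection has rank at least $n$ for $\hbar\le\hbar_n$. Choose the $\hbar_n$ to decrease to zero, and put $\delta(\hbar)=1/n$ for $\hbar_{n+1}<\hbar\le\hbar_n$.

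(b) Use (\ref{wkb}) with $F=1$, for which $YF=KF=0$. Since $c_p$ and $\beta_{Y_p}$ are real,
\[
Q\big(|\tilde\pi,0\>\big)=\sum_p2^{-p}\Big[\int c_p^2\,d\mu+\frac{\hbar^2}{4}\int\beta_{Y_p}^2\,d\mu\Big]\;.
\]
Now $c_p(\tg,\tilde\pi)=0$. The mean value theorem on the segment from $\tg$ to $g$ therefore gives $|c_p|\le C{\sf n}_p\|g-\tg\|_2\,|g|^m$. By Theorem 1(a,b) and (\ref{np}),
\[
Q\big(|\tilde\pi,0\>\big)\le C(\eps^2+\hbar^2\eps^{-2})=2C\hbar\;.
\]
The spectral theorem gives $\|(1-\E)\psi\|^2\le Q(\psi)/\delta^2$, and the claim follows with $C_0=2C$.
\end{proof}

\section{\sc DISCUSSION}
\subsection{First look: the factor ordering}
Applied to a local functional $I$, two functional derivatives at one point would give a term proportional to $\delta(x,x)$. Equation (\ref{Kex}) gives instead $K_NI=-\beta_Y$, where $Y$ is the DeWitt gradient of $I$. The coincident derivative and the logarithmic derivative of the measure occur only in this combination, which Theorem 1 shows to be finite.

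A finite-dimensional identity suggests an interpretation. If $d\mu=\Omega^2dg$, then
\[
\Omega\,K\,\Omega^{-1}=-\d\,G\,\d+\Omega^{-1}(\d\,G\,\d\,\Omega)\;.
\]
In this sense our ordering adds a potential of order $\hbar^2$ that originates in the kinetic energy. P-II anticipated a counterterm with that origin, and conjectured that it would be a cosmological term. The term suggested here is instead determined by the measure. This comparison is heuristic, and none of the proofs uses it.

\subsection{Second look: the constraint algebra}
We have not shown that the Hamiltonian constraint maps $\cF$ into its own domain. Since the constraints are operators, however, their commutators exist as quadratic forms on $\cF$, and these can be computed.

Let $\hC,\hC'$ be any two constraints, and let $\psi=e^{i\hg(\pi)/\hbar}F$ with $F\in\cF$ real. In the notation of (\ref{wkb}), and with $T=Y+\half\beta_Y$, we claim that
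\begin{align}
\frac{\<\hC\psi,\hC'\psi\>-\<\hC'\psi,\hC\psi\>}{i\hbar}
&=\int\{c,c'\}(g,\pi)\,F^2\,d\mu \nonumber\\
&\quad+2\hbar^2\int\big[(TF)(K'F)-(KF)(T'F)\big]\,d\mu\;. \label{alg}
\end{align}
Indeed, separating real and imaginary parts in (\ref{wkb}) gives the last line, together with $2\int(c'F\,TF-cF\,T'F)\,d\mu$. Applying (\ref{ibp}) to the regular functional $c'F^2$ gives
\[
2\int c'F\,TF\,d\mu=-\int F^2\,Yc'\,d\mu\;,
\]
and likewise with the primes interchanged. Since $Y'c-Yc'=\{c,c'\}$, (\ref{alg}) follows.

For two Hamiltonian constraints the bracket is
\[
\{H[N],H[N']\}=D\big[\,g^{ab}(N\,\d_bN'-N'\d_bN)\,\big]\;.
\]
Thus, in these states and at fixed $\eps$, the Dirac algebra holds with its correct metric-dependent structure functions, up to an explicit finite term of order $\hbar^2$. We do not claim that this term vanishes. The projection operator method was designed to allow for such anomalies.

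\subsection{Third look: what remains open}
We have produced a representation of the kind that P-II assumed, removed its mode cutoff, and established the existence and classical limit of its physical reproducing kernel. Four limitations should be stated.

First, the measure $\mu$ involves choices, among them $\tg$, $k$, and the embedding of $B$. P-II expected its own auxiliary density to disappear once the constraints were fully enforced. We have shown independence of our choices only for the classical limit (\ref{dich}), and not at finite $\hbar$.

Second, $\hat H[N]$ is linear in $N$ on the common domain $\cF$, but its self-adjoint extension is chosen separately for each mode and may not be unique.

Third, $\delta$ remains positive. Physical vectors satisfy $Q(\psi)\le\delta^2\|\psi\|^2$, as the method prescribes, and we have not constructed vectors annihilated by all the constraints.

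Fourth, (\ref{main}) is an integral over lapse and shift of well-defined transition amplitudes. We have not represented those amplitudes by the Wiener-regularized phase-space integral of P-II, which is tied to the ultralocal kernel used there.

\end{document}
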